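\documentclass[11pt]{amsart}
\usepackage{a4wide}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\olOmega}{\overline\Omega}
\newcommand{\MA}{\operatorname{MA}}

\title[A short proof of uniqueness]{A short proof of uniqueness for the\\ degenerate Monge--Amp\`ere equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $\Omega\subset\R^n$ be a bounded open convex set and let $p>n$.
We give a short proof of Y.~Zhou's theorem that
\[
  \det D^2u=(-u)^p\quad\text{in }\Omega,\qquad u=0\quad\text{on }\partial\Omega
\]
has at most one nonzero convex Alexandrov solution.
The Legendre transforms of two normalized solutions are compared with one explicit function, pointwise by the arithmetic--geometric mean inequality, and in the opposite direction after integration by the Pr\'ekopa--Leindler inequality.
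The proof needs no Monge--Amp\`ere energy, no path joining the solutions, and no equality case of a Brunn--Minkowski type inequality.
It also covers the eigenvalue problem $p=n$.
\end{abstract}
\maketitle

\section{Introduction}

Fix a bounded open convex set $\Omega\subset\R^n$, $n\ge2$.
We study nonzero convex functions $u\in C(\olOmega)$ that satisfy
\begin{equation}\label{eq:mp}
  \det D^2u=\lambda(-u)^p\quad\text{in }\Omega,
  \qquad u=0\quad\text{on }\partial\Omega
\end{equation}
in the sense of Alexandrov, where $p\ge0$ and $\lambda>0$.
Replacing $u$ by $cu$ with $c>0$ replaces $\lambda$ by $c^{n-p}\lambda$.
One may therefore take $\lambda=1$ unless $p=n$, in which case $\lambda$ is an eigenvalue.

On smooth uniformly convex domains, the eigenvalue problem was solved by Lions \cite{Lions}, and Tso \cite{Tso} obtained existence for $0<p\ne n$ together with uniqueness for $0<p<n$.
Le \cite{Le2018} carried these results over to all bounded convex domains.
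For $p>n$, partial uniqueness results are due to Huang \cite{Huang} and to Cheng, Huang and Xu \cite{CHX}.
The general case was settled recently by Zhou \cite[Theorem~1.1]{Zhou}, and our purpose is to give a simpler proof of this result.

\begin{theorem}[Zhou]\label{thm:main}
For $p>n$ and $\lambda=1$, problem \eqref{eq:mp} has at most one nonzero convex Alexandrov solution in $C(\olOmega)$.
\end{theorem}

The proof applies unchanged when $0\le p<n$.
At $p=n$ it recovers the uniqueness theorem of Lions and Le, which contains \cite[Theorem~1.2]{Zhou}.

\begin{theorem}\label{thm:eigen}
Let $p=n$. If $u_0,u_1\in C(\olOmega)$ are nonzero convex Alexandrov solutions of \eqref{eq:mp} with coefficients $\lambda_0,\lambda_1>0$, then $\lambda_0=\lambda_1$ and $u_1$ is a positive multiple of $u_0$.
\end{theorem}

As usual, $\partial u(x)$ is the set of slopes of the supporting planes of $u$ at $x\in\Omega$, and $\MA[u](E):=|\bigcup_{x\in E}\partial u(x)|=|\partial u(E)|$ for Borel sets $E\subset\Omega$.
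The equation in \eqref{eq:mp} means that $\MA[u]=\lambda(-u)^p\,dx$; see \cite{Figalli}.

Here is the idea. Rescale two solutions to functions $v_0,v_1$ of unit $L^{p+1}$ norm, and consider
\begin{equation}\label{eq:G}
\begin{split}
  v_i^*(y)&:=\max_{x\in\olOmega}\bigl\{x\cdot y+|v_i(x)|\bigr\},\qquad i=0,1,\\
  G(y)&:=\max_{x_0,x_1\in\olOmega}
  \Bigl\{\frac{x_0+x_1}{2}\cdot y+\sqrt{|v_0(x_0)|\,|v_1(x_1)|}\Bigr\},
\end{split}
\end{equation}
for $y\in\R^n$. Since $v_i\le0$, the function $v_i^*$ is the Legendre transform of $v_i$. We show that
\[
  2G\le v_0^*+v_1^*\quad\text{on }\R^n,
  \qquad\text{while}\qquad
  \int_{\R^n}(G-v_i^*)\,dy\ge0\quad\text{for }i=0,1.
\]
Thus $2G=v_0^*+v_1^*$. Because $\sqrt{ab}<(a+b)/2$ for $a\ne b$, this identity forces $v_0=v_1$.

The plan of combining Legendre duality with the first variation of a Brunn--Minkowski type inequality, once at each solution, is that of \cite{Zhou}; it is also the pattern of the classical uniqueness proof for the Minkowski problem.
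Zhou constructs a path between the solutions, derives a dual formula for the Monge--Amp\`ere energy to show that it is affine on the path, lifts the path to convex bodies in a higher dimension, and concludes from the equality case of the Brunn--Minkowski inequality.
The function $G$ makes these four steps unnecessary.
Beyond basic facts on convex functions, we quote only the Pr\'ekopa--Leindler inequality in $\R^n$, without its equality case.

Two other sources should be credited.
Salani \cite{Salani} and Le \cite{Le2026} apply the arithmetic--geometric mean and Pr\'ekopa--Leindler inequalities to normalized Monge--Amp\`ere eigenfunctions; the equality analysis in \cite{Le2026} rests on Dubuc's description of the extremals of the latter inequality.
Our integral inequality is a variant of the above-tangent form of Pr\'ekopa's inequality, which Cordero-Erausquin and Klartag \cite[Theorem~8]{CEK} use for uniqueness in the moment measure problem; see also \cite{Klartag}.
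What we add is the comparison with $G$, which makes the rigidity elementary.

Section~\ref{S2} contains a change of variables and the pointwise inequality with its rigidity.
Section~\ref{S3} is devoted to the integral inequality, and Section~\ref{S4} combines the two.

\section{The Legendre transform and rigidity}\label{S2}

From now on, $v_0,v_1\in C(\olOmega)$ are nonzero convex functions vanishing on $\partial\Omega$. In particular they are negative in $\Omega$.
The functions in \eqref{eq:G} are finite and convex, hence continuous.
Each lies between $h$ and $h+M$, where $h(y):=\max_{x\in\olOmega}x\cdot y$ and $M:=\max_i\|v_i\|_\infty$. Therefore
\begin{equation}\label{eq:bound}
  |G-v_i^*|\le M\quad\text{on }\R^n.
\end{equation}

A convex function $v$ on $\Omega$ has a supporting plane at every point. It is differentiable on a Borel set $\Omega'\subset\Omega$ of full measure, on which $\nabla v$ is continuous and $\partial v=\{\nabla v\}$; see \cite[Sections~23 and~25]{Rockafellar}.
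At the remaining points we let $\nabla v(x)$ be any element of $\partial v(x)$.
The map $\nabla v$ is then Lebesgue measurable, and
\begin{equation}\label{eq:fenchel}
  v_i^*(y)-x\cdot y=|v_i(x)|
  \qquad\text{for every }x\in\Omega\text{ and }y=\nabla v_i(x).
\end{equation}

We begin with a standard restatement of the definition of an Alexandrov solution.

\begin{lemma}\label{lem:push}
Let $v$ be convex on $\Omega$ with $\MA[v]=f\,dx$ and $f\in L^1(\Omega)$.
Then $|\partial v(\Omega)|<\infty$, and every bounded Borel function $F$ on $\R^n$ satisfies
\[
  \int_{\partial v(\Omega)}F(y)\,dy=\int_\Omega F(\nabla v(x))\,f(x)\,dx.
\]
\end{lemma}

\begin{proof}
For a Borel set $B\subset\R^n$, put $E:=\{x\in\Omega':\nabla v(x)\in B\}$. Then
\[
  \partial v(E)\subset B\cap\partial v(\Omega)\subset\partial v(E)\cup\partial v(\Omega\setminus\Omega'),
\]
and $|\partial v(\Omega\setminus\Omega')|=\int_{\Omega\setminus\Omega'}f\,dx=0$.
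Hence $|B\cap\partial v(\Omega)|=\int_Ef\,dx<\infty$.
This is the formula for $F=\mathbf 1_B$, and uniform approximation by simple functions gives the general case.
\end{proof}

The pointwise inequality does not involve the equation.

\begin{proposition}\label{prop:point}
We have $2G\le v_0^*+v_1^*$ on $\R^n$. If equality holds everywhere, then $v_0=v_1$.
\end{proposition}

\begin{proof}
If $(x_0,x_1)$ attains the maximum defining $G(y)$, then
\[
  2G(y)\le\bigl(x_0\cdot y+|v_0(x_0)|\bigr)+\bigl(x_1\cdot y+|v_1(x_1)|\bigr)
  \le v_0^*(y)+v_1^*(y).
\]
Suppose that equality holds everywhere. Then for each $y$ there are points $x_0,x_1$ that attain the maxima defining $v_0^*(y),v_1^*(y)$, respectively, and satisfy $|v_0(x_0)|=|v_1(x_1)|$.

Fix $y$ and consider the convex Lipschitz functions
\[
  \varphi_i(s):=\max_{x\in\olOmega}\bigl\{x\cdot y+s|v_i(x)|\bigr\},\qquad 0\le s\le1.
\]
For $0<s<1$, take the points $x_0,x_1$ belonging to $y/s$.
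Then $x_i$ attains the maximum defining $\varphi_i(s)$, so $\varphi_i$ has a supporting line of slope $|v_i(x_i)|$ at $s$.
The two slopes agree, whence $\varphi_0'=\varphi_1'$ almost everywhere.
As $\varphi_0(0)=h(y)=\varphi_1(0)$, we get $\varphi_0(1)=\varphi_1(1)$, that is, $v_0^*(y)=v_1^*(y)$.

Finally, for $x\in\Omega$ and $y=\nabla v_0(x)$, \eqref{eq:fenchel} gives $|v_0(x)|=v_1^*(y)-x\cdot y\ge|v_1(x)|$. By symmetry, $v_0=v_1$.
\end{proof}

\section{The integral inequality}\label{S3}

For solutions of equal $L^{p+1}$ norm, the comparison with $G$ is reversed after integration.

\begin{proposition}\label{prop:int}
Let $p\ge0$. Suppose that, for $i=0,1$,
\[
  \MA[v_i]=\kappa_i|v_i|^p\,dx\quad\text{with }\kappa_i>0,
  \qquad \int_\Omega|v_i|^{p+1}\,dx=1.
\]
Then, for $i=0,1$, the negative part of $G-v_i^*$ is integrable and
\[
  \int_{\R^n}(G-v_i^*)\,dy\ge0,
\]
where the value $+\infty$ is allowed.
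\end{proposition}

We use the following classical inequality; see \cite[Theorem~7.1]{Gardner}.

\begin{lemma}[Pr\'ekopa--Leindler]\label{lem:PL}
Let $0<t<1$, and let $f_0,f_1,f$ be nonnegative Lebesgue integrable functions on $\R^n$ such that
$f((1-t)x_0+tx_1)\ge f_0(x_0)^{1-t}f_1(x_1)^t$ for all $x_0,x_1\in\R^n$. Then
\[
  \int_{\R^n}f\,dx\ge\Bigl(\int_{\R^n}f_0\,dx\Bigr)^{1-t}\Bigl(\int_{\R^n}f_1\,dx\Bigr)^{t}.
\]
\end{lemma}

\begin{proof}[Proof of Proposition~\ref{prop:int}]
Since $G$ is symmetric in $v_0$ and $v_1$, we may take $i=0$.
Define $D(x):=(G-v_0^*)(\nabla v_0(x))$ for $x\in\Omega$. This function is measurable, and $|D|\le M$ by \eqref{eq:bound}.

Let $0<t<\frac12$ and $x_0,x_1\in\Omega$, and write
\[
  x=(1-t)x_0+tx_1,\qquad y=\nabla v_0(x),\qquad a=|v_0(x_0)|,\qquad b=|v_1(x_1)|.
\]
Using in turn the weighted arithmetic--geometric mean inequality, the definitions \eqref{eq:G}, and \eqref{eq:fenchel}, we find
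\begin{align*}
  a^{1-t}b^t=a^{1-2t}\bigl(\sqrt{ab}\,\bigr)^{2t}
  &\le(1-2t)\,a+2t\sqrt{ab}\\
  &\le(1-2t)\bigl(v_0^*(y)-x_0\cdot y\bigr)+2t\Bigl(G(y)-\frac{x_0+x_1}{2}\cdot y\Bigr)\\
  &=v_0^*(y)-x\cdot y+2t\bigl(G(y)-v_0^*(y)\bigr)\\
  &=|v_0(x)|+2tD(x).
\end{align*}
The choice $x_0=x_1$ shows that $|v_0|+2tD>0$ in $\Omega$.
Lemma~\ref{lem:PL} thus applies to $f_0=|v_0|^{p+1}$, $f_1=|v_1|^{p+1}$ and $f=(|v_0|+2tD)^{p+1}$, all extended by zero outside $\Omega$, and gives
\[
  \int_\Omega\bigl(|v_0|+2tD\bigr)^{p+1}\,dx\ge1=\int_\Omega|v_0|^{p+1}\,dx.
\]
As $v_0$ and $D$ are bounded, we may differentiate under the integral at $t=0^+$ to obtain $\int_\Omega D\,|v_0|^p\,dx\ge0$.
By Lemma~\ref{lem:push},
\begin{equation}\label{eq:inside}
  \int_{\partial v_0(\Omega)}(G-v_0^*)\,dy=\kappa_0\int_\Omega D\,|v_0|^p\,dx\ge0,
\end{equation}
and the integral on the left converges absolutely.

If $y\notin\partial v_0(\Omega)$, the maximum defining $v_0^*(y)$ cannot be attained in $\Omega$.
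It is therefore attained at some $x\in\partial\Omega$, and $v_0^*(y)=x\cdot y\le G(y)$.
So $G-v_0^*\ge0$ outside $\partial v_0(\Omega)$, which together with \eqref{eq:inside} completes the proof.
\end{proof}

\section{Proof of the main theorems}\label{S4}

\begin{proof}[Proof of Theorems~\ref{thm:main} and~\ref{thm:eigen}]
Let $u_0,u_1\in C(\olOmega)$ be nonzero convex solutions of \eqref{eq:mp} with coefficients $\lambda_0,\lambda_1$.
The functions $v_i:=u_i/\|u_i\|_{L^{p+1}(\Omega)}$ satisfy the hypotheses of Proposition~\ref{prop:int}.
Adding its two inequalities, we get
\[
  \int_{\R^n}\bigl(2G-v_0^*-v_1^*\bigr)\,dy\ge0.
\]
The integrand is continuous, and it is nonpositive by Proposition~\ref{prop:point}.
It therefore vanishes identically, and the same proposition yields $v_0=v_1$.

Hence $u_1=cu_0$ for some $c>0$, and comparing the two equations gives $\lambda_1=c^{n-p}\lambda_0$.
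When $p\ne n$ and $\lambda_0=\lambda_1$, this forces $c=1$, which proves Theorem~\ref{thm:main}.
When $p=n$, it forces $\lambda_0=\lambda_1$, which proves Theorem~\ref{thm:eigen}.
\end{proof}

\end{document}
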